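# The optimal last-iterate rate for stochastic saddle-point problems and monotone games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the iterates of a stochastic first-order method can converge on smooth convex–concave problems and, more generally, on Lipschitz monotone inclusions. Averaged iterates attain the rate $t^{-1/2}$. The best known anytime rate for the points actually queried was $t^{-1/4}$. We prove that the optimal root-mean-square rate is $\Theta((\sigma^2LD/t)^{1/3})$, with no logarithmic factors. The lower bound holds for all randomized algorithms, even on bilinear games with additive Gaussian noise. For the $p$-th moment, $1\le p\le2$, the optimal rate is $\Theta(t^{-2/(4+p)})$.

## 1. Introduction

Boob and Khalafi [1] consider convex programs with a stochastic objective and exactly known function constraints. They show that the last primal iterate of a primal–dual method can match the rate of the averaged iterate. Their work belongs to a large literature on one question:

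> Can the iterates of a stochastic primal–dual method converge as fast as their averages?

For function values in convex minimization, the answer is yes [2]. We show that for saddle-point problems it is no, and we find the exact rate.

### Model

Let $A$ be a maximal monotone operator on $\mathbb R^d$. Let $F$ be monotone and $L$-Lipschitz on the closure of $\operatorname{dom}A$. We seek a zero $z^*$ of $F+A$ and measure error by the residual
$$r(z)=\operatorname{dist}(0,F(z)+A(z)).$$
The residual dominates the gradient-mapping norm. If $A$ is the normal cone of a set $\mathcal Z$, then the gap $\sup_{u\in\mathcal Z}\langle F(z),z-u\rangle$ is at most $\operatorname{diam}(\mathcal Z)\,r(z)$.

The model covers monotone games. It also covers the program $\min_{x\in X}\{f(x)+\chi_0(x):g(x)\le0\}$ of [1] when $f,g$ are smooth and the multipliers are restricted to a bounded set $Y$. Take
$$F(x,y)=(\nabla f(x)+\nabla g(x)y,\,-g(x)),\qquad A=\partial(\chi_0+I_X)\times N_Y.$$
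Then $r$ is the KKT residual, and the constraints may be stochastic too.

In round $t$ an algorithm **plays** a point $z_t\in\operatorname{dom}A$ and observes $F(z_t)+\xi_t$, where
$$\mathbb E[\xi_t\mid\mathcal F_t]=0,\qquad \mathbb E[\|\xi_t\|^2\mid\mathcal F_t]\le\sigma^2.$$
Here $\mathcal F_t$ contains the past and the algorithm's random seed. As in learning in games, a last-iterate guarantee concerns the played points $z_t$. Otherwise any output could be renamed an iterate.

The algorithm knows $A$ and a starting point $z_0$ with $\|z_0-z^*\|\le D$ and $r(z_0)\le LD$. The second condition is automatic when $A=0$, and can otherwise be met by enlarging $D$. Write $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$ and
$$e_p(t)=\sup\|r(z_t)\|_p,$$
where the supremum is over all dimensions and all instances with parameters $L,D,\sigma$. The letters $c,C$ denote positive universal constants.

### Previous results

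| Point evaluated | Rate | Source |
|---|---|---|
| Averaged iterate (gap) | $t^{-1/2}$ | Juditsky, Nemirovski, Tauvel [3] |
| Output at a known horizon $T$ | $\widetilde O(T^{-1/2})$ | Chen, Luo [4]; Alacaoglu [5]; Lee, Kim [6] |
| Played point, anytime, constrained (gap) | $t^{-1/5}$ | Zheng, Li, So [7]; Ito et al. (see [9]) |
| Played point, anytime, unconstrained | $t^{-1/4}$ | Sohrabi et al. [8] |
| Played point, anytime, constrained | $t^{-1/4}$ | Kim, Alacaoglu [9] |

Doubling the horizon makes the outputs in the second row anytime, but gives no such guarantee for the played points. The rate $t^{-1/2}$ is attainable with a stronger oracle that evaluates the same sample at two points [6, 9].

To my knowledge, the only lower bound for general algorithms in the present model was the statistical one, of order $t^{-1/2}$ up to logarithms. Polynomial separations between last and averaged iterates were known for restricted classes of methods [10] and for uncoupled players with bandit feedback [11].

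### New results

**Theorem 1 (exact rates).** *Let $L,D,\sigma>0$, $1\le p\le2$ and $\alpha=2/(4+p)$. Taking the infimum over all randomized algorithms,*
$$c\,\sigma^{2\alpha}(LD)^{1-2\alpha}\ \le\ \inf\ \limsup_{t\to\infty}\,t^{\alpha}e_p(t)\ \le\ C\,\sigma^{2\alpha}(LD)^{1-2\alpha}.$$
*In particular, the optimal rate is $t^{-1/3}$ in root mean square and $t^{-2/5}$ in mean.*

For $p\ge2$, both directions hold in stronger forms.

**Theorem 2 (algorithm).** *Let $p\ge2$, and replace the variance bound by*
$$\mathbb E[\|\xi_t\|^p\mid\mathcal F_t]^{1/p}\le\sigma+B\|z_t-z_0\|.$$
*The algorithm of Section 3 is deterministic and uses only $L$ and a parameter $\beta>0$. If $\beta\ge CpB^2/L^2$, then for every $t\ge1$,*
$$\|r(z_t)\|_p\le C\Big(LD+\sigma\sqrt{p/\beta}\Big)\Big(\frac1t+\Big(\frac\beta t\Big)^{1/3}\Big).$$

For $B=0$, $p=2$ and $\beta=(\sigma/LD)^2$, this gives
$$e_2(t)\le C\Big(\frac{LD}{t}+\Big(\frac{\sigma^2LD}{t}\Big)^{1/3}\Big).\tag{1}$$
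Suppose the noise is sub-Gaussian, with conditional $L^p$ norms at most $\sigma\sqrt p$. Markov's inequality with $p\asymp\log(2t/\delta)$ and a union bound then give a pathwise statement. With probability $1-\delta$, for all $t$ simultaneously, $r(z_t)$ is at most $C\log(2t/\delta)$ times the right side of (1).

In a game, each player can run the algorithm on their own coordinates. Every played point other than $z_0$ is the direct output of a proximal step, which is the structural property sought in [1].

**Theorem 3 (bilinear games, Gaussian noise).** *Fix $L,D,\sigma,\delta>0$ and integers $k,T\ge1$. For every randomized algorithm there is an unconstrained bilinear game with parameters $L,D,\sigma$ and i.i.d. isotropic Gaussian noise such that, with probability at least $1-\delta$, for all $t\le T$,*
$$r(z_t)\le\frac{LD}{4k}\quad\Longrightarrow\quad\sum_{s<t}r(z_s)^2+t\,r(z_t)^2\ \ge\ \frac{k\sigma^2}{128}.$$

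Thus an algorithm must make a minimum amount of error in order to learn the solution. The last-iterate complexity $\sigma^2LD/\varepsilon^3$ is the *product* of the deterministic complexity $LD/\varepsilon$ and the statistical complexity $\sigma^2/\varepsilon^2$. At a known horizon, the complexity is their *sum*, up to logarithms.

Sections 2, 3 and 4 prove Theorems 3, 2 and 1, respectively. Auxiliary notation is local to each proof.

## 2. The lower bound for Gaussian noise

We use a randomly rotated chain, as in noiseless lower bounds [12, 13]. The principle that a converging algorithm receives less and less information appears in Raginsky and Rakhlin [14]. The new step is a bound on how fast information travels along the chain.

On $\mathbb R^k$ define the weighted norm $|\zeta|^2=\sum_i4^{i-1}\zeta_i^2$. Fix $a,\tau>0$ and affine maps $\Theta_1,\dots,\Theta_n$ of $\mathbb R^k$ satisfying
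$$|\Theta_s(\zeta)|^2\le a^2+4|\zeta|^2.\tag{2}$$
Let $U=[u_1,\dots,u_k]$ be a uniformly random orthonormal frame in $\mathbb R^d$. A procedure adaptively chooses $v_1,\dots,v_n\in\mathbb R^d$ and observes
$$o_s=U\theta_s+\tau g_s,\qquad\theta_s=\Theta_s(U^\top v_s),$$
where the $g_s\sim N(0,I/d)$ are independent. Put $h_s=\operatorname{dist}(v_s,\operatorname{range}U)$.

**Lemma 4.** *If $d\ge d_0(k,n,a,\tau,\delta)$, then for every procedure, with probability at least $1-\delta$,*
$$|U^\top v_s|^2\le\frac{4sa^2h_s^2}{\tau^2}\exp\Big(\frac{16}{\tau^2}\sum_{j<s}h_j^2\Big)\qquad\text{for all }s\le n.$$

*Proof.* Condition on the procedure's seed. Let $V_s=\operatorname{span}\{q_j,o_j:j<s\}$, where recursively $q_s$ is a unit vector orthogonal to $V_s$ with $v_s\in V_s+\mathbb Rq_s$. Choose $q_s$ as a measurable function of $o_1,\dots,o_{s-1}$.

*Step 1: the vectors $u_i,q_s,g_s$ are nearly orthonormal.* Given $o_1,\dots,o_{s-1}$, the density of $U$ is proportional to
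$$\exp\Big(-\frac d{2\tau^2}\sum_{j<s}\|o_j-U\Theta_j(U^\top v_j)\|^2\Big).$$
Let $O$ be an orthogonal map that fixes $V_s$ pointwise. It fixes $v_j$ and $o_j$ for $j<s$. Replacing $U$ by $OU$ therefore leaves each $\theta_j$ and the density unchanged, and it sends $g_j=(o_j-U\theta_j)/\tau$ to $Og_j$.

So each $w\in\{u_1,\dots,u_k,g_1,\dots,g_{s-1}\}$ has a conditionally rotation-invariant component in $V_s^\perp$. It follows that $\mathbb E\langle q_s,w\rangle^2\le1/(d-2n)$.

Also, $g_s$ is independent of $U$, of $q_1,\dots,q_s$, and of $g_1,\dots,g_{s-1}$. Let $\mathcal G$ be the Gram matrix of all $k+2n$ vectors. Then every entry of $\mathcal G-I$ has second moment at most $2/(d-2n)$. For large $d$, with probability at least $1-\delta$,
$$\|\mathcal G-I\|_{\rm op}\le\gamma:=\min\{1/4,\ 2^{-k}a/\tau\}.$$
We work on this event.

*Step 2: propagation.* Write
$$v_s=\sum_{j<s}b_j\frac{o_j}{\tau}+\sum_{j\le s}b_j'q_j=U\sum_{j<s}\frac{b_j\theta_j}{\tau}+w,\qquad w=\sum_{j<s}b_jg_j+\sum_{j\le s}b'_jq_j,$$
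and set $\omega^2=\|b\|^2+\|b'\|^2$. Then $\|U^\top w\|\le\gamma\omega$, and
$$h_s^2=\|w\|^2-\|U^\top w\|^2\ge(1-\gamma-\gamma^2)\omega^2\ge\omega^2/2.$$
Let $\Psi_s=a^2+\sum_{j<s}|\theta_j|^2$. Since $|U^\top w|\le2^k\gamma\omega\le a\omega/\tau$, Cauchy–Schwarz gives
$$|U^\top v_s|^2\le2\omega^2\Psi_s/\tau^2\le4h_s^2\Psi_s/\tau^2.$$
By (2), $\Psi_{s+1}\le(1+16h_s^2/\tau^2)\Psi_s+a^2$. Hence $\Psi_s\le sa^2\exp(16\sum_{j<s}h_j^2/\tau^2)$, which proves the lemma. ∎

**Proof of Theorem 3.** By scaling, take $L=2$. Let $z_0=0$ and $a=D/\sqrt k$. Let $\Gamma$ be the shift on $\mathbb R^k$, with $\Gamma\mathbf e_i=\mathbf e_{i+1}$ and $\Gamma\mathbf e_k=0$. Set $H=I-U\Gamma U^\top$ and consider
$$\min_x\max_y\ \langle y,Hx-au_1\rangle,\qquad F(x,y)=(H^\top y,\ au_1-Hx).$$
We have $\|H\|\le2$, and the solution $(a\sum_iu_i,0)$ has norm $D$. The noise is $N(0,\frac{\sigma^2}{2d}I_{2d})$.

Round $t$ amounts to two queries in Lemma 4, with $\tau^2=\sigma^2/2$:

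- $v_{2t-1}=x_t$, with $\Theta_{2t-1}(\zeta)=\Gamma\zeta+a\mathbf e_1$;
- $v_{2t}=y_t$, with $\Theta_{2t}(\zeta)=\Gamma^\top\zeta$.

Indeed, the oracle's reply is $(y_t-o_{2t},\,o_{2t-1}-x_t)$. Both maps satisfy (2). Writing $r_t=r(z_t)$, we also have $h_{2t-1}^2+h_{2t}^2\le r_t^2$.

Let $\zeta=U^\top x_t$. The coordinates of $U^\top(Hx_t-au_1)$ sum to $\zeta_k-a$. So $r_t\le D/(2k)$ forces $\zeta_k\ge a/2$, and hence $|\zeta|^2\ge4^{k-2}a^2$. Lemma 4 and the inequality $8x\le3e^x$ give
$$4^k\le256\,\frac{tr_t^2}{\sigma^2}\exp\Big(\frac{32}{\sigma^2}\sum_{s<t}r_s^2\Big)\le3\exp\Big(\frac{32}{\sigma^2}\Big(\sum_{s<t}r_s^2+tr_t^2\Big)\Big).$$
Since $\log(4^k/3)\ge k/4$, the claimed implication holds with probability at least $1-\delta$ for random $U$. It therefore does so for some fixed $U$. ∎

**The resulting rate.** Suppose $\|r(z_t)\|_2\le Kt^{-1/3}$ for all $t$ on all these games. Take $\delta=1/4$ and $k=\lfloor LD\,T^{1/3}/(8K)\rfloor$. By Chebyshev's inequality, the conclusion of the implication holds at $t=T$ with probability at least $1/2$. Taking expectations gives $4K^2T^{1/3}\ge k\sigma^2/256$. Letting $T\to\infty$,
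$$K\ge(\sigma^2LD)^{1/3}/21.$$
Similarly, take $k=\lfloor T^{1/3}\rfloor$ and $\delta$ small. If $\varepsilon_t=o(t^{-1/3})$, no algorithm can guarantee "$r(z_t)\le\varepsilon_t$ for all $t$" with any fixed positive probability.

**The duality gap.** Confine play to a convex set $\mathcal Z$ containing the ball of radius $2D$ about $z_0$. By monotonicity,
$$\sup_{u\in\mathcal Z}\langle F(z),z-u\rangle\ge\langle F(z),z-z^*\rangle+D\|F(z)\|\ge D\|F(z)\|.$$
So the lower bounds here and in Section 4.1 also apply to the gap. For bilinear games on a product set, this is the duality gap.

## 3. The algorithm

To match the lower bound, we need a method whose residual stays at the noise level however ill-conditioned the problem is. We obtain one by using anchors that move on different time scales.

Multiply $F$, $A$ and the noise by a common factor, the step size. We may thus assume $L=\ell/2$, where $\ell\le1/200$ is a universal constant fixed below.

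### 3.1 The basic routine

Let $G(z)=F(z)+\lambda(z-z^\circ)$, where $0<\lambda\le L$ and $z^\circ$ is known. Then $G$ is $\ell$-Lipschitz and $\lambda$-strongly monotone.

The resolvent $R=(I+G+A)^{-1}$ is defined everywhere, because $z\mapsto(I+A)^{-1}(a-G(z))$ is a contraction for each $a$. Both $R$ and $I-R$ are nonexpansive. Let $z_G$ be the zero of $G+A$, and let $r_G$ be its residual. Monotonicity gives
$$\|z-Rz\|\le r_G(z),\qquad\lambda\|z-z_G\|\le r_G(z),\qquad\|z_G-z^\circ\|\le\|z^*-z^\circ\|.\tag{3}$$
The last inequality holds for any monotone operator in place of $F+A$, with $z^*$ one of its zeros.

> **Run$(G,b,w)$.** Put $N=\lceil64/\lambda\rceil$, $J=\lfloor\log_{16}N\rfloor$ and $\kappa=\sum_{j=0}^J8^{-j}$.
>
> Below, $\widehat G_k$ is the estimate of $G(w_k)$ obtained by playing $w_k$ for $b$ rounds and averaging.
>
> Set $w_{-1}=w$ and obtain $\widehat G_{-1}$. Set $a_{0,j}=w$ for $0\le j\le J$. For $k=0,\dots,N$, compute
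> $$\bar a_k=\kappa^{-1}\sum_j8^{-j}a_{k,j},\qquad w_k=(I+A)^{-1}(\bar a_k-\widehat G_{k-1}),$$
> $$a_{k+1,j}=a_{k,j}+4^{-j}\big(w_k+\widehat G_{k-1}-\widehat G_k-a_{k,j}\big).$$
> Return $w_N$.

With a single anchor ($J=0$), this is the forward-reflected-backward method [15].

The inputs $w,z^\circ$ may depend on the past. Assume that $w$, $z^\circ$, $r_G(w)$ and the noise are in $L^p$. All updates are Lipschitz, so the norms below are finite. Define
$$s=\sqrt{(p-1)/b}\ \max_t\|\xi_t\|_p,\qquad r_0=\|r_G(w)\|_p,$$
where $t$ ranges over the rounds of the call.

**Proposition 5.** *For a sufficiently small universal $\ell$ and every $p\ge2$:*

1. $\|r_G(w_k)\|_p\le C(r_0+s)$ *for every* $k$;
2. $\|r_G(w_N)\|_p\le r_0/4+Cs$;
3. $\|w_N-z_G\|_p\le\frac14\|w-z_G\|_p+C\lambda^{-1/2}(r_0+s)$.

The analyses in [8, 9] compare a noisy trajectory with a noiseless one. We restart the noiseless trajectory at geometrically spaced times, in the spirit of the suffix argument of Shamir and Zhang [16]. The extra anchors make the errors from different time scales summable.

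### 3.2 Two deterministic lemmas

For a state $Z=(a_0,\dots,a_J)$, put $\|Z\|^2=\sum_j2^{-j}\|a_j\|^2$ and $\bar a=\kappa^{-1}\sum_j8^{-j}a_j$. Define
$$(S_hZ)_j=a_j+4^{-j}\big(R(\bar a+h)-h-a_j\big),\qquad S=S_0,\qquad\rho(Z)=\|SZ-Z\|.$$

**Lemma 6.** *Let $Z-Z'=(x_j)_j$. Put $y=R\bar a-R\bar a'$ and $Q=\sum_j8^{-j}\|y-x_j\|^2$. Then*
$$\|SZ-SZ'\|^2\le\|Z-Z'\|^2-2\lambda\|y\|^2-Q,\tag{4}$$
$$\|S_hZ-SZ'\|^2\le\|Z-Z'\|^2+2\|h\|^2.\tag{5}$$

*Proof.* For general $h$, set $y=R(\bar a+h)-h-R\bar a'$ and define $Q$ by the same formula. The components of $S_hZ-SZ'$ are $x_j+4^{-j}(y-x_j)$. Expand the square and use $\langle x_j,y-x_j\rangle=\langle y,y-x_j\rangle-\|y-x_j\|^2$. With $\bar x=\bar a-\bar a'$, this gives
$$\|S_hZ-SZ'\|^2\le\|Z-Z'\|^2-2\kappa\langle y,\bar x-y\rangle-Q.$$
Strong monotonicity at the points $R(\bar a+h)$ and $R\bar a'$ gives
$$\langle y+h,\bar x-y\rangle\ge\lambda\|y+h\|^2.$$
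Since $1\le\kappa\le2$, the case $h=0$ yields (4). In general, Jensen's inequality gives
$$-2\kappa\langle y,\bar x-y\rangle\le2\kappa\langle h,\bar x-y\rangle\le\kappa\|h\|^2+\kappa\|\bar x-y\|^2\le2\|h\|^2+Q,$$
which yields (5). ∎

Since $4^{-J}\ge N^{-1/2}\ge\lambda$, we have
$$2\lambda\|y\|^2+Q\ge\lambda\sum_j2^{-j}\big(\|y\|^2+\|y-x_j\|^2\big)\ge\tfrac\lambda2\|Z-Z'\|^2.$$
So $S$ is a contraction with factor $q=e^{-\lambda/4}$. Moreover, $(S-I)Z-(S-I)Z'$ has components $4^{-j}(y-x_j)$, so its squared norm is at most $Q\le\|Z-Z'\|^2$. Therefore
$$\rho(SZ)\le q\rho(Z),\qquad|\rho(Z)-\rho(Z')|\le\|Z-Z'\|.\tag{6}$$

**Lemma 7.** *For $0\le m\le J$ and $n=16^m$,*
$$\rho(S^nZ')\le\rho(Z)+2^{1-m/2}\Big(\frac{\|Z-Z'\|}{\sqrt n}+\rho(Z)+\rho(Z')\Big).$$

*Proof.* For $W=(v_j)_j$, define a norm and a seminorm by
$$\|W\|_+^2=\sum_j2^j\|v_j\|^2,\qquad|W|_\circ^2=\min_v\sum_j8^{-j}\|v_j-v\|^2.$$
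Form $W'$ by replacing each $v_j$ with $j<m$ by $v_m$. Then $\|W'\|^2\le2^{1-m}\|W\|_+^2$. With the minimizing $v$,
$$\|W-W'\|\le\Big(\sum_{j<m}2^{-j}\|v_j-v\|^2\Big)^{1/2}+\sqrt2\,\|v_m-v\|\le\big(2^{m-1}+\sqrt2\cdot8^{m/2}\big)|W|_\circ.$$
Hence
$$\|W\|\le2\cdot2^{-m/2}\|W\|_++2\cdot8^{m/2}|W|_\circ.\tag{7}$$

Let $V_i=S^{i+1}Z-S^iZ$. Define $V_i'$ likewise from $Z'$, and put $W_i=V_i-V_i'$.

For the pair $(S^iZ,S^iZ')$, the quantity $Q$ in (4) equals $\|W_i\|_+^2$. For the pair $(S^{i+1}Z,S^iZ)$, it is at least $|V_i|_\circ^2$. Telescoping (4) therefore gives
$$\sum_i\|W_i\|_+^2\le\|Z-Z'\|^2,\qquad\sum_i|V_i|_\circ^2\le\rho(Z)^2,\qquad\sum_i|V_i'|_\circ^2\le\rho(Z')^2.$$
By (7) and Minkowski's inequality, some $i<n$ satisfies
$$\|W_i\|\le\frac2{\sqrt n}\Big(2^{-m/2}\|Z-Z'\|+8^{m/2}\big(\rho(Z)+\rho(Z')\big)\Big).$$
Now $8^{m/2}/\sqrt n=2^{-m/2}$, and (6) gives $\rho(S^nZ')\le\|V_i'\|\le\rho(Z)+\|W_i\|$. ∎

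### 3.3 Proof of Proposition 5

We use a standard inequality [17]. For $p\ge2$ and Hilbert-space-valued $Y,\xi$ with $\mathbb E[\xi\mid Y]=0$,
$$\|Y+\xi\|_p^2\le\|Y\|_p^2+(p-1)\|\xi\|_p^2.\tag{8}$$
It holds because $u\mapsto\|Y+u\xi\|_p^2$ has derivative zero at $0$ and, by Hölder's inequality, second derivative at most $2(p-1)\|\xi\|_p^2$.

Put
$$Z_k=(a_{k,j})_j,\qquad\zeta_k=\widehat G_k-G(w_k),\qquad h_k=G(w_k)-\widehat G_{k-1}.$$
Then $\bar a_k+h_k-w_k\in(G+A)w_k$. So the routine satisfies
$$w_k=R(\bar a_k+h_k),\qquad Z_{k+1}=S_{h_k}Z_k-(4^{-j}\zeta_k)_j.\tag{9}$$
Both $Z_k$ and $h_k$ are determined before $w_k$ is played. By (8), $\|\zeta_k\|_p\le s$. Let
$$\bar\rho=\max_{0\le k\le N}\|\rho(Z_k)\|_p,\qquad\bar h=\max_{0\le k\le N}\|h_k\|_p.$$

*Step 1: elementary bounds.* We have $R\bar a-\bar a=\kappa^{-1}\sum_j2^{-j}(SZ-Z)_j$, so $\|\bar a-R\bar a\|\le2\rho(Z)$. With (3) and (9), this gives
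$$r_G(w_k)\le2\rho(Z_k)+\|h_k\|,\qquad\rho(Z_0)\le2r_G(w).\tag{10}$$
Next, $\|w_k-a_{k,0}\|\le\|h_k\|+\rho(Z_k)$. Here $a_{0,0}=w_{-1}$, and $a_{k,0}=w_{k-1}-h_{k-1}-\zeta_{k-1}$ for $k\ge1$. Since $\|h_k\|\le\ell\|w_k-w_{k-1}\|+\|\zeta_{k-1}\|$, we get $\bar h\le\ell(2\bar h+\bar\rho+s)+s$. Thus
$$\bar h\le2\ell\bar\rho+3s.\tag{11}$$

*Step 2: deviation from a noiseless trajectory.* Apply (5) at each step and (8) to each noise sample. The squared $L^p$ distance from a noiseless trajectory started at $Z_k$ grows by at most $2\bar h^2+2s^2$ per step. Hence, for $k+n\le N$,
$$\|Z_{k+n}-S^nZ_k\|_p\le\Delta\sqrt n,\qquad\Delta:=4\ell\bar\rho+8s.\tag{12}$$

*Step 3: summing over time scales.* Fix an integer $m_0\ge0$ and write $n_m=16^m$. We claim that, for every $k\le N$,
$$\|\rho(Z_k)\|_p\le2q^{k/2}r_0+7\cdot2^{-m_0/2}(8\Delta+2\bar\rho)+2\cdot4^{m_0}\Delta.\tag{13}$$
If $k<4n_{m_0}$, this follows by comparing $Z_k$ with $S^kZ_0$ and using (6), (10) and (12).

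Otherwise, let $m_1$ be the largest $m$ with $4n_m\le k$. Then $m_0\le m_1\le J$. For $m_0\le m\le m_1$, set
$$P_m=\|\rho(S^{n_m}Z_{k-2n_m})\|_p,$$
and put $P_{m_1+1}=2q^{k/2}r_0$. Apply Lemma 7 with $Z'=Z_{k-2n_m}$ and
$$Z=\begin{cases}S^{30n_m}Z_{k-2n_{m+1}},&m<m_1,\\ S^{k-2n_m}Z_0,&m=m_1.\end{cases}$$
In the second case, $k/2\le k-2n_m\le64n_m$. So in both cases (12) gives $\|Z-Z'\|_p\le8\Delta\sqrt{n_m}$, and (6) gives $\|\rho(Z)\|_p\le\min\{P_{m+1},\bar\rho\}$. Therefore
$$P_m\le P_{m+1}+2^{1-m/2}(8\Delta+2\bar\rho).$$
Finally, (6) and (12) give $\|\rho(Z_k)\|_p\le P_{m_0}+\Delta\sqrt{2n_{m_0}}$. Summing over $m$ proves (13).

*Step 4: closing the estimate.* Substitute the value of $\Delta$ in (13). Choose $m_0$ large and then $\ell$ small, so that the total coefficient of $\bar\rho$ is at most $1/100$. Both choices are universal. Then
$$\|\rho(Z_k)\|_p\le2q^{k/2}r_0+\bar\rho/100+Cs.$$
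Maximizing over $k$ gives $\bar\rho\le3r_0+Cs$. Claim 1 now follows from (10) and (11). Since $q^{N/2}\le e^{-8}$, we also get
$$\|r_G(w_N)\|_p\le4e^{-8}r_0+3\bar\rho/100+Cs\le r_0/4+Cs,$$
which is claim 2.

The fixed point of $S$ is $Z^*=(z_G,\dots,z_G)$. By (9), $\|w_N-z_G\|\le\|Z_N-Z^*\|+\|h_N\|$. By (12),
$$\|Z_N-Z^*\|_p\le\sqrt2\,q^N\|w-z_G\|_p+\Delta\sqrt N.$$
This proves claim 3. ∎

### 3.4 The full algorithm and proof of Theorem 2

> Set $x_0=z_0$. In stage $i=0,1,2,\dots$, put $\lambda_i=2^{-i}L$ and $G_i(z)=F(z)+\lambda_i(z-z_0)$, and compute
> $$x_{i+1}=\mathrm{Run}\big(G_i,\lceil\beta4^i\rceil,x_i\big).$$

By induction, all played points are in $L^p$. Write $r_i$ for $r_{G_i}$. From (3),
$$\lambda_i\|z-z_0\|\le r_i(z)+\lambda_iD.$$
Consequently
$$r\le2r_i+\lambda_iD,\qquad r_{i+1}\le\tfrac32r_i+\tfrac12\lambda_iD.$$

Put $K=LD+\sigma\sqrt{p/\beta}$ and $\gamma=(B/L)\sqrt{p/\beta}$. By the hypothesis on $\beta$, $\gamma$ is at most a small universal constant. Let $\varepsilon_i=\|r_i(x_i)\|_p$, and let $\bar\varepsilon_i$ be the largest value of $\|r_i(z_t)\|_p$ in stage $i$. The noise level of that stage satisfies
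$$s_i\le2^{-i}\sqrt{p/\beta}\,\big(\sigma+BD+B\bar\varepsilon_i/\lambda_i\big)\le2^{-i}K+\gamma\bar\varepsilon_i.$$
For small $\gamma$, claims 1 and 2 of Proposition 5 give
$$\bar\varepsilon_i\le C(\varepsilon_i+2^{-i}K),\qquad\varepsilon_{i+1}\le\big(\tfrac38+C\gamma\big)\varepsilon_i+C2^{-i}K\le\tfrac25\varepsilon_i+C2^{-i}K.$$
Since $\varepsilon_0\le LD$, induction yields $\bar\varepsilon_i\le C2^{-i}K$. So every point played in stage $i$ satisfies
$$\|r(z_t)\|_p\le C2^{-i}K,\qquad\|z_t-z_0\|_p\le CK/L.\tag{14}$$

Stage $i$ has at most $C2^i(1+\beta4^i)$ rounds. A round $t$ in that stage therefore has $t\le C(2^i+\beta8^i)$, which implies $2^{-i}\le C(1/t+(\beta/t)^{1/3})$. Substituting in (14) proves Theorem 2. ∎

## 4. Proof of Theorem 1

Throughout this section, $1\le p\le2$ and $\alpha=2/(4+p)$.

### 4.1 Lower bound

We adapt the probabilistic zero-chains of Arjevani et al. [18]. In our version, the probability of revealing the next direction is controlled by the current residual.

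**The instance.** Take $L=2$, $A=0$ and $z_0=0$. Fix $k,T$, and put $a=D/\sqrt k$ and $\gamma=a/(2k)$. Split the coordinates into $k$ blocks of size $m=64k^3T$. Let $u_i$ be a uniformly random coordinate vector in block $i$, chosen independently for each $i$.

Let $\Pi$ be the projection onto the ball of radius $2D$. Define
$$\theta_1=a,\qquad\theta_{i+1}(z)=\min\{a,(\langle u_i,\Pi z\rangle-\gamma)_+\}\quad(1\le i\le k),$$
$$F(z)=z-\sum_{i\le k}\theta_i(z)u_i.$$
The map $I-F$ is nonexpansive and takes values in the ball of radius $D$. So $F$ is monotone, is $2$-Lipschitz, and has a zero in that ball.

At a query $z$, let $j\le k$ be the largest index with $\theta_j>0$, and put $\pi=\theta_j^2/(\theta_j^2+\sigma^2)$. With probability $\pi$ (a *success*), the oracle replaces $\theta_j$ by $\theta_j/\pi$ in $F(z)$. Otherwise it replaces $\theta_j$ by $0$. The reply is unbiased and has variance $\sigma^2$.

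**Claim.** *If $\theta_{k+1}(z)=0$, then $r(z)\ge D/(2k)$ and $\pi\le4a^{2-p}r(z)^p/\sigma^2$.*

Since $\theta_j\le a$, the second assertion follows once we show $\theta_j\le2r(z)$. If $\|z\|>2D$, then $r(z)\ge D\ge a$ and both assertions hold.

Otherwise, let $f_i=\langle u_i,F(z)\rangle$. Then $\theta_{i+1}\ge\theta_i-|f_i|-\gamma$. Summing gives $\sum_i|f_i|\ge a/2$, so $r(z)\ge D/(2k)\ge\gamma$. Also, $\theta_{j+1}=0$ means $\langle u_j,z\rangle\le\gamma$. Hence $\theta_j\le\gamma+|f_j|\le2r(z)$, which proves the claim.

**Progress.** Let $n_1=0$. Set $n_{t+1}=n_t+1$ if round $t$ is a success with $j=n_t+1$, and $n_{t+1}=n_t$ otherwise. Call round $t$ *lucky* if $\langle u_i,\Pi z_t\rangle>\gamma$ for some $i>n_t$.

Consider an auxiliary run in which the oracle sets $\theta_{i+1}=0$ for all $i>n_t$. It agrees with the true run through the first lucky query. In the auxiliary run, the vectors $u_i$ with $i>n_t$ remain uniform given the past. At most $4D^2/\gamma^2=16k^3$ coordinates of $\Pi z_t$ exceed $\gamma$. So the probability of a lucky round by time $T$ is at most $16k^3T/m=1/4$.

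Suppose no round is lucky and $r(z_T)<D/(2k)$. The claim then forces $n_T=k$. This requires $k$ successes in rounds with $\theta_{k+1}(z_t)=0$. By the claim and Markov's inequality,
$$\Pr\Big(r(z_T)<\frac D{2k}\Big)\le\frac14+\frac1k\sum_{t<T}\min\Big\{1,\frac{4a^{2-p}e_p(t)^p}{\sigma^2}\Big\}.$$

**Conclusion.** Suppose $e_p(t)\le Kt^{-\alpha}$ for all large $t$. Put $\varepsilon=KT^{-\alpha}$ and $k=\lfloor D/(8\varepsilon)\rfloor$. The left side above is then at least $3/4$. Since $\alpha p\le2/3$, as $T\to\infty$ we obtain
$$\frac12\le o(1)+\frac{12a^{2-p}T\varepsilon^p}{k\sigma^2}\le o(1)+\frac{CT\varepsilon^{2+p/2}}{\sigma^2D^{p/2}}=o(1)+\frac{CK^{1/\alpha}}{\sigma^2D^{p/2}}.$$
Thus $K\ge c\,\sigma^{2\alpha}D^{1-2\alpha}$. Scaling gives the bound for general $L$. ∎

### 4.2 Upper bound

Normalize $L=\ell/2$ and $D=1$, and put $\beta=\sigma^2/L^2$. We first build a solver whose played points have small total error. It uses recursive regularization, due to Allen-Zhu [19] and extended to saddle problems in [4].

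**Lemma 8.** *Let $\epsilon=64^{-n}$, with $n$ sufficiently large in terms of $\beta$. There is a procedure of fixed length at most $C\beta\epsilon^{-7/3}$ whose output $\hat z$ satisfies $\|r(\hat z)\|_2\le C\epsilon$. Its $i$-th played point has $L^2$ residual at most $\delta_i$, where the numbers $\delta_i$ do not depend on the instance and*
$$\sum_i\delta_i^p\le C\beta\epsilon^{-2+p/2}.$$

*Proof.* We apply Section 3 with second moments. First run stages $0,\dots,3n$ of the algorithm in Section 3.4. By (14), this produces a point, now called $x_0$, with $\|r(x_0)\|_2\le C8^{-n}$ and $\|x_0-z^*\|_2\le C$. For large $n$, these stages take at most $C\beta\epsilon^{-3/2}$ rounds and contribute at most $C\beta\epsilon^{-(3-p)/2}$ to $\sum_i\delta_i^p$.

For levels $j=0,\dots,n$, put $\lambda_j=16^j\epsilon L\le L$ and $G_j=F+\Lambda_j$, where
$$\Lambda_0(z)=\lambda_0(z-x_0),\qquad\Lambda_{j+1}(z)=\Lambda_j(z)+15\lambda_j(z-x_{j+1}).$$
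Obtain $x_{j+1}$ from $x_j$ by six successive calls of Run with operator $G_j$ and $b=\lceil\beta64^{n+j}\rceil$. The noise level is then at most $8^{-n-j}$.

Let $r_j$ and $z_j^*$ be the residual and the zero of $G_j+A$. For a small universal $c_0$, define
$$\mathcal E_j(x)=\|r_j(x)\|_2+c_0\sqrt{\lambda_j}\,\|x-z_j^*\|_2.$$
By claims 2 and 3 of Proposition 5, one call replaces $\mathcal E_j$ by at most $\mathcal E_j/2+C8^{-n-j}$.

We have $r_{j+1}(x_{j+1})=r_j(x_{j+1})$, and (3) gives $\|x_{j+1}-z_{j+1}^*\|\le\|x_{j+1}-z_j^*\|$. Hence
$$\mathcal E_{j+1}(x_{j+1})\le4\mathcal E_j(x_{j+1})\le\mathcal E_j(x_j)/16+C8^{-n-j}.$$
Since $\mathcal E_0(x_0)\le C8^{-n}$, we get $\mathcal E_j\le C8^{-n-j}$ at the start and end of each call in level $j$. In particular,
$$\lambda_j\|x_{j+1}-z_j^*\|_2\le C2^{-j}\epsilon.$$

The maps $\Lambda_j$ and $\Lambda_{j+1}$ agree at $x_{j+1}$, so
$$\|\Lambda_{j+1}(z_{j+1}^*)\|\le\|\Lambda_j(z_j^*)\|+17\lambda_j\|x_{j+1}-z_j^*\|.$$
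By (3), $\|\Lambda_0(z_0^*)\|_2\le C\epsilon$. Summing gives $\|\Lambda_j(z_j^*)\|_2\le C\epsilon$ for all $j$.

Again by (3), $r(z)\le2r_j(z)+\|\Lambda_j(z_j^*)\|$. By claim 1 of Proposition 5, every point played in level $j$ therefore has $L^2$ residual at most $C8^{-n-j}$. For $j=n$ this bound is $C\epsilon$, so we output $x_{n+1}$.

Level $j$ has at most $C\beta4^j\epsilon^{-2}$ rounds. The total length is thus at most $C\beta\epsilon^{-7/3}$. The levels contribute at most
$$C\beta\epsilon^{-2+p/2}\sum_j4^j8^{-jp}\le C\beta\epsilon^{-2+p/2}$$
to $\sum_i\delta_i^p$. ∎

We now run this solver at a random time. Randomized exploration is used for a similar purpose in [11].

Let $\epsilon_n=64^{-n}$ and $T_n=\lceil\beta\epsilon_n^{-2-p/2}\rceil$. For large $n$, $T_n$ exceeds the length of the procedure in Lemma 8. Starting from such an $n$, let epoch $n$ consist of $2T_n$ rounds. Begin the procedure at a uniformly random one of the first $T_n$ rounds. In all other rounds, play the output of the previous epoch, or $z_0$ in the first epoch.

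Lemma 8 holds conditionally on the starting time. A fixed round is the $i$-th round of the procedure with probability at most $1/T_n$. So every round $t$ of an epoch $n$ after the first satisfies
$$\mathbb E\,r(z_t)^p\le C\epsilon_{n-1}^p+T_n^{-1}\sum_i\delta_i^p\le C\epsilon_n^p.$$
Since $t\le C\beta\epsilon_n^{-2-p/2}$, we conclude that $e_p(t)\le C(\beta/t)^\alpha$ for all large $t$. Undoing the normalization proves Theorem 1. ∎

## 5. Scope

- The rates are worst-case over the dimension. Section 4.1 uses dimension polynomial in $T$. The proof of Theorem 3 uses dimension exponential in $k$.
- The lower bound must be stated with a limit superior, because the methods of [4–6] do better at a time chosen in advance.
- The algorithm plays each point for several consecutive rounds. Every such round is counted in $t$ and covered by the guarantee. The universal constants, including the very small step-size constant $\ell$, are not optimized.
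- The results concern the full primal–dual iterate for Lipschitz $F$. They are consistent with the primal objective and feasibility bounds of [1], and they do not determine the rate for nonsmooth saddle functions.
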